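# A metric capacity for essential self-adjointness and $L^p$-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a capacity defined by distance and measure alone. Closed sets of zero capacity are removable for $L^p$-uniqueness of symmetric diffusion operators, with no curvature, doubling, heat kernel or gradient hypothesis. If doubling and a Sobolev inequality hold on small balls centred on the set, the condition is also necessary, and removability is a bi-Lipschitz invariant. The method also shows that $\Delta+\nabla\log\rho\cdot\nabla$ is $L^p$-unique on every complete manifold under the sole condition $|\nabla\log\rho|\in L^{2p}_{\rm loc}(\rho\,d\mathrm{vol})$. The exponent $2p$ is optimal.

## 1. Introduction

Throughout, $1<p<\infty$ and $q=p/(p-1)$. The restriction of a semigroup generator on $L^p$ to a dense subspace is *$L^p$-unique* if no other generator extends it. Equivalently, the subspace is a core [Eb, Theorem 1.2]. For $p=2$ and the operators considered here, this is essential self-adjointness.

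### Previous results

**Removable sets.** In $\mathbb R^n$, a closed set is removable for $L^p$-uniqueness of $\Delta$ exactly when its Bessel $(2,p)$-capacity vanishes. This rests on the truncation theorem of Maz'ya and Adams–Polking [AH, §3.3].

Hinz, Masamune and Suzuki [HMS] extended this to metric measure spaces, assuming the pointwise gradient estimate $\Gamma(P_tf)^{1/2}\le Ce^{ct}t^{-1/2}P_{\alpha t}f$. Such an estimate fails for measurable coefficients and at many conical singularities. Their Hausdorff measure criteria cover smooth Riemannian manifolds, Carnot groups, and RCD spaces that are Ahlfors regular or CAT(0).

For general incomplete manifolds, Pigola, Valtorta and Veronelli [PVV] obtain uniqueness from $s$-parabolicity with $s>2p$. At the critical codimension $2p$, their result and the recent improvement [BLV] concern subsets of a smooth complete manifold.

**Singular drifts.** Let $\mu=\rho\,dx$ and $\beta=\nabla\rho/\rho$. Liskevich and Semenov [LS] proved in 1992 that $\Delta+\beta\cdot\nabla$ is essentially self-adjoint on $C_c^\infty(\mathbb R^n)$ if $|\beta|\in L^4(\mu)$ *globally*. The known results for $L^4_{\rm loc}(\mu)$ require in addition a form-boundedness condition [Li] or a Muckenhoupt-type condition [Ko]. The criteria in [BKR, Le] require $\rho$ to be locally bounded away from zero. See [Le] for an account.

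### Setting

Let $(X,d)$ be a proper metric space, meaning that closed bounded sets are compact. Let $\mu$ be a Radon measure of full support. Let $\mathcal E(u,v)=\int\Gamma(u,v)\,d\mu$ be a regular strongly local Dirichlet form with domain $\mathcal F$ and carré du champ $\Gamma$. The only link we assume between form and metric is
$$\mathrm{Lip}_c(X)\subset\mathcal F,\qquad \Gamma(u)\le \mathrm{Lip}(u)^2. \tag{1}$$
We freely use the chain and product rules, and the fact that $\Gamma(u)=0$ a.e. on each level set of $u$ [BH, Chapter I].

Write $L_p$ for the generator in $L^p$, and set
$$G=(1-L)^{-1},\qquad \|u\|_{2,p}=\|(1-L_p)u\|_p,\qquad \mathcal E_1(u,v)=\mathcal E(u,v)+\int uv\,d\mu.$$
For compact $K$, the two usual capacities are
$$\mathrm{Cap}_{2,p}(K)=\inf\{\|f\|_p^p: f\ge0,\ Gf\ge1\text{ a.e. near }K\},$$
$$\mathrm{cap}_{2,p}(K)=\inf\{\|u\|_{2,p}^p: u\in D(L_p),\ u=1\text{ a.e. near }K\}.$$
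Taking $f=|(1-L_p)u|$ shows that $\mathrm{Cap}_{2,p}\le\mathrm{cap}_{2,p}$.

**Definition.** For a Borel function $F:X\to[0,\infty]$ put
$$JF(x)=\int_0^1 2r\,\inf_{B(x,r)}F\;dr .$$
Call $F$ *admissible* for a set $E$ if $JF\ge1$ on $E$. The *metric capacity* of $E$ is
$$\mathcal C_p(E)=\inf\{\|F\|_p^p: F\text{ admissible for }E\}.$$

From now on $\Sigma\subset X$ is closed and $U=X\setminus\Sigma$. Let $D_p(U)$ be the space of bounded $u\in D(L_p)$ with compact support in $U$. Constants $c_p$ depend only on $p$.

### New results

**Theorem A (cut-off functions).** Let $K$ be compact and let $F\in L^p$ be admissible for $K$. There is a compactly supported $u\in D(L_p)$ with
$$u=1\text{ near }K,\qquad 0\le u\le\min(1,12F),\qquad \|u\|_{2,p}\le c_p\|F\|_p .$$
In particular, $\mathrm{cap}_{2,p}(K)\le c_p\,\mathcal C_p(K)$.

**Theorem B (removability).** Suppose $\mathcal C_p(\Sigma)=0$. Then:

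(a) $D_p(U)$ is a core for $L_p$.

(b) If $g\in L^q\cap\mathcal F_{\rm loc}(U)$ and $(1-L)g\le0$ weakly in $U$, then $g\le0$.

For the converse we use a local hypothesis. Write $\operatorname{av}_B$ for the $\mu$-average over $B$.

**(Sob)** For each compact $K\subset\Sigma$ there are $r_0\in(0,1]$, $A\ge 1$ and $\theta>1$ with the following property. If $B=B(x,r)$ with $x\in K$ and $r\le r_0$, then $\mu(B(x,5r))\le A\mu(B)$, and
$$\big(\operatorname{av}_B|\varphi|^{2\theta}\big)^{1/\theta}\le A\operatorname{av}_B\big(r^2\Gamma(\varphi)+\varphi^2\big)$$
for all $\varphi\in\mathcal F$ with compact support in $B$.

**Theorem C (characterization).** Under (Sob), the following are equivalent:

1. $\mathcal C_p(\Sigma)=0$.
2. $D_p(U)$ is a core for $L_p$.
3. $\mathrm{cap}_{2,p}(K)=0$ for every compact $K\subset\Sigma$.
4. $\mathrm{Cap}_{2,p}(K)=0$ for every compact $K\subset\Sigma$.

The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ hold without (Sob). The implication $4\Rightarrow2$ can fail without it, even for a smooth surface with one singular point (§8).

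**Theorem D (singular drifts).** Let $M$ be a complete connected Riemannian manifold and $0\le\rho\in W^{1,1}_{\rm loc}(M)$. Put $\mu=\rho\,\mathrm{vol}$ and $\beta=\nabla\rho/\rho$, with $\beta=0$ on $\{\rho=0\}$. If
$$|\beta|\in L^{2p}_{\rm loc}(\mu),$$
then $\Delta+\beta\cdot\nabla$ on $C_c^\infty(M)$ is $L^p(\mu)$-unique. The same holds on $C_c^\infty(M\setminus\Sigma)$ for every closed $\Sigma\subset\operatorname{supp}\mu$ with $\mathcal C_p(\Sigma)=0$.

In particular, $|\beta|\in L^4_{\rm loc}(\mu)$ alone implies essential self-adjointness. To my knowledge this is new even for $M=\mathbb R^n$ and $\Sigma=\emptyset$.

Section 7 treats incomplete manifolds, all $\mathrm{RCD}^*(K,N)$ spaces and projective varieties. It also decides two conjectures of Adami, Boscain, Franceschi and Prandi.

**Method.** We do not truncate potentials. For each function $g$ in the dual problem we build a cut-off that *depends on $g$* and decreases as $g$ increases. This produces a negative term which absorbs $\Gamma(g)$ pointwise. The Hahn–Banach theorem then turns these first-order cut-offs into a single function in the operator domain.

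## 2. The metric capacity

Since $JF\le F$, we have $\mu(E)\le\mathcal C_p(E)$ for Borel $E$. Taking suprema of admissible functions shows that $\mathcal C_p$ is countably subadditive. The map $J$ is concave, so the functions admissible for $E$ form a convex set.

If $d'\ge d/\Lambda$ with $\Lambda\ge1$, a change of variables gives $J'F\ge\Lambda^{-2}JF$. Thus the null sets of $\mathcal C_p$ do not change when $d$ and $\mu$ are replaced by comparable ones.

Define the Hausdorff measure of codimension $2p$ by
$$\mathcal H_{\rm co}^{2p}(E)=\lim_{\delta\to0}\ \inf\Big\{\sum_i \frac{\mu(B(x_i,2r_i))}{r_i^{2p}}:\ E\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Big\}.$$

**Proposition 1.**

(a) If $E$ has $\sigma$-finite $\mathcal H^{2p}_{\rm co}$-measure, then $\mathcal C_p(E)=0$.

(b) Suppose a compact set $K$ carries a probability measure $\nu$ with $\nu(B(y,r))\le Cr^a$ for all $y$ and $r$. Suppose also that $\mu(B(x,r))\ge cr^Q$ for $x\in K$ and $r\le1$. If $Q-a<2p$, then $\mathcal C_p(K)>0$.

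*Proof.* (a) We may assume the measure is finite. Choose covers with $r_i\le1/n$ and uniformly bounded sums, and put $F_n=\sup_i r_i^{-2}1_{B(x_i,2r_i)}$. These functions are admissible and bounded in $L^p$, and $\mu(F_n>0)\le Cn^{-2p}$. Hence $F_n\to0$ weakly. By Mazur's lemma, convex combinations of the $F_n$ tend to $0$ in norm, and they are admissible.

(b) By Jensen's inequality and Fubini's theorem,
$$\int\inf_{B(x,r)}F\,d\nu(x)\le\Big(\int\operatorname{av}_{B(x,r)}F^p\,d\nu(x)\Big)^{1/p}\le Cr^{(a-Q)/p}\|F\|_p .$$
Integrating against $2r\,dr$ gives $1\le C\|F\|_p$ for every admissible $F$. ∎

## 3. The key lemma and Theorem A

**Lemma 2.** Let $K$ be compact and let $F\in L^p$ be admissible for $K$. There is $S\in\mathrm{Lip}_c(X)$, with $0\le S\le4F$ and $S>1$ on $K$, which has the following property. For every $g\in\mathcal F\cap L^q$ there is $\Psi\in\mathcal F$ with
$$S\le\Psi\le3S,\qquad \int\Gamma(g,\Psi)^+\,d\mu\le c_p\|F\|_p\|g\|_q. \tag{2}$$

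*Proof.* If $K$ is empty, take $S=\Psi=0$. Otherwise $\|F\|_p>0$, because $\mu$ has full support. Put
$$F_0=2F\,1_{\{d(\cdot,K)<1\}},\qquad \delta_t(x)=\min\big(1,d(x,\{F_0\le t\})\big),$$
where $d(x,\emptyset)=\infty$. Then $JF_0\ge2$ on $K$. For $r\le1$, we have $F_0>t$ throughout $B(x,r)$ exactly when $r\le\delta_t(x)$. Fubini's theorem therefore gives
$$JF_0(x)=\int_0^\infty\delta_t(x)^2\,dt .$$
Let $\chi_j=\delta_{2^j}$ for $j\in\mathbb Z$. Each $\chi_j$ is $1$-Lipschitz, has compact support, and vanishes on $\{F_0\le2^j\}$. Since $\delta_t$ is nonincreasing in $t$,
$$JF_0\le\sum_j2^j\chi_j^2\le2JF_0\le4F .$$
By compactness, some finite sum $S=\sum_{|j|\le m}2^j\chi_j^2$ exceeds $1$ on $K$.

If $g=0$, take $\Psi=S$. Otherwise set $s=(1+q)/2$, so that
$$(p-1)(s-1)=\tfrac12,\qquad \tfrac1{2p}+\tfrac sq=1. \tag{3}$$
Define $w:\mathbb R\to(1,3)$ by $w(0)=2$ and $w'(t)=-(s-1)(1+|t|)^{-s}$. For $\kappa>0$ put
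$$k_j=\kappa\,2^{j(p-1)},\qquad \Psi=\sum_{|j|\le m}2^j\chi_j^2\,w(g/k_j).$$
Then $\Psi\in\mathcal F$ and $S\le\Psi\le3S$.

Fix $j$, and write $y=\chi_j\Gamma(g)^{1/2}$ and $b=|w'(g/k_j)|/k_j$. By (1) and the chain and product rules,
$$\Gamma\big(g,\chi_j^2w(g/k_j)\big)\le6y-by^2\le\frac9b\,1_{\{F_0>2^j\}}=\frac{9k_j}{s-1}\Big(1+\frac{|g|}{k_j}\Big)^s1_{\{F_0>2^j\}}.$$
Multiply by $2^j$ and sum. Using (3), two geometric series and Young's inequality, we obtain almost everywhere
$$\begin{aligned}\Gamma(g,\Psi)&\le c_p\kappa\sum_{2^j<F_0}\big(2^{jp}+2^{j/2}|g/\kappa|^s\big)\\&\le c_p\kappa\big(F^p+F^{1/2}|g/\kappa|^s\big)\\&\le c_p\kappa\big(F^p+|g/\kappa|^q\big).\end{aligned}$$
The choice $\kappa=\|g\|_q\|F\|_p^{1-p}$ gives (2). ∎

We will use the following form of the Hahn–Banach theorem twice. Two disjoint, bounded, closed, convex subsets of $L^p$ are strictly separated by some $\psi\in L^q$, because they are weakly compact. As they are bounded, we can perturb $\psi$ so that $\psi\in L^1\cap L^\infty$. Then $g=G\psi$ lies in $\mathcal F\cap L^q$, and
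$$\mathcal E_1(g,\Phi)=\int\psi\Phi\,d\mu\qquad(\Phi\in\mathcal F). \tag{4}$$

**Proof of Theorem A.** Take $S$ from Lemma 2. For $\Lambda\ge0$ consider
$$\mathcal K=\{u:\min(1,S)\le u\le\min(1,3S)\},\qquad \mathcal B=\{Gh:\|h\|_p\le\Lambda\}.$$
If these sets are disjoint, there are $\psi$ and $g=G\psi$ as above with
$$\int\psi u\,d\mu>\Lambda\|g\|_q\qquad\text{for all }u\in\mathcal K.$$
Take $\Psi$ from Lemma 2 for this $g$, and put $\Phi=\min(1,\Psi)\in\mathcal K\cap\mathcal F$. By (4), (2) and the bound $\Phi\le12F$,
$$\int\psi\Phi\,d\mu=\int g\Phi\,d\mu+\int_{\{\Psi<1\}}\Gamma(g,\Psi)\,d\mu\le c_p\|F\|_p\|g\|_q .$$
This is a contradiction if $\Lambda=c_p\|F\|_p$. Any $u\in\mathcal K\cap\mathcal B$ has the required properties. ∎

## 4. Proof of Theorem B

At infinity we use Yau's Caccioppoli argument [Ya], with a bounded substitute for $t^{q-1}$. Let
$$\phi(t)=0\quad(t\le0),\qquad \phi(t)=\frac{t^q}{1+t+t^q}\quad(t>0).$$
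Then $\phi$ is $C^1$ and Lipschitz, and $0\le\phi\le1$. Differentiating $1/\phi=1+t^{1-q}+t^{-q}$ gives
$$\phi'(t)>0,\qquad \frac{\phi(t)^2}{\phi'(t)}\le \frac{t^q}{q-1}\qquad(t>0). \tag{5}$$
Fix $o\in X$.

**Lemma 3.** Suppose $\mathcal C_p(\Sigma)=0$. For each $R\ge1$ there is a compact set $W_R\subset U$ with the following property. For every $g\in\mathcal F$ with $\|g\|_q\le1$ there is $\Phi\in\mathcal F$ such that $0\le\Phi\le1_{W_R}$ and
$$\int_{B(o,R)}g\,\phi(g)\,d\mu\le\mathcal E_1(g,\Phi)+c_pR^{-2}. \tag{6}$$

*Proof.* Let $Z=\{d(o,\cdot)\le2R\}$. Choose $F$ admissible for $\Sigma\cap Z$ with $\|F\|_p\le R^{-2}$, and take $S$ from Lemma 2. The set $W_R=Z\cap\{S\le1\}$ is compact and contained in $U$.

Let $\eta=\min(1,(2-d(o,\cdot)/R)^+)$. Given $g$, take $\Psi$ from Lemma 2 and put
$$\Phi=\big(\eta^2\phi(g)-\Psi\big)^+ .$$
Then $\Phi\in\mathcal F$ and $0\le\Phi\le1_{W_R}$. Since $\Phi=0$ on $\{g\le0\}$,
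$$g\Phi\ge\eta^2g\,\phi(g)-12|g|F .$$
Completing the square and using (5) gives
$$\Gamma(g,\eta^2\phi(g))=\eta^2\phi'(g)\Gamma(g)+2\eta\phi(g)\Gamma(g,\eta)\ge-\frac{|g|^q}{(q-1)R^2}.$$
Consequently
$$\Gamma(g,\Phi)\ge-\frac{|g|^q}{(q-1)R^2}-\Gamma(g,\Psi)^+ .$$
Add the lower bounds for $g\Phi$ and $\Gamma(g,\Phi)$, integrate, and use (2). ∎

**Proof of (a).** We must show that $(1-L_p)D_p(U)$ is dense in $L^p$. Suppose some $f\in L^p$ has distance greater than $\delta>0$ from it. Then for each $n$ the sets
$$\{u:|u|\le n1_{W_n}\}\qquad\text{and}\qquad\{G(f+h):\|h\|_p\le\delta\}$$
are disjoint. Separation gives $\psi_n\in L^1\cap L^\infty$ and $g_n=G\psi_n$ with
$$n\int_{W_n}|\psi_n|\,d\mu<\int fg_n\,d\mu-\delta\|g_n\|_q .$$
In particular $g_n\ne0$, and we normalize $\|g_n\|_q=1$. Then
$$\int fg_n\,d\mu>\delta,\qquad \int_{W_n}|\psi_n|\,d\mu\le\|f\|_p/n .$$
Apply (6) and (4) to $g_n$ and to $-g_n$. This gives
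$$\int_{B(o,n)}|g_n|\,\phi(|g_n|)\,d\mu\le2\|f\|_p/n+c_pn^{-2}.$$
So $g_n\to0$ in measure on bounded sets. Being bounded in $L^q$, the sequence tends to $0$ weakly. This contradicts $\int fg_n\,d\mu>\delta$. ∎

**Proof of (b).** The hypothesis means that $\mathcal E_1(g,\Phi)\le0$ for all bounded $0\le\Phi\in\mathcal F$ with compact support in $U$. We may assume $\|g\|_q\le1$.

Take $\zeta\in\mathrm{Lip}_c(U)$ with $0\le\zeta\le1$ and $\zeta=1$ near $W_R$. Apply Lemma 3 to $\zeta g$. By locality, $\mathcal E_1(\zeta g,\Phi)=\mathcal E_1(g,\Phi)\le0$. Hence
$$\int_{B(o,R)}\zeta g\,\phi(\zeta g)\,d\mu\le c_pR^{-2}.$$
Let $\zeta\uparrow1_U$, and then let $R\to\infty$. Since $\mu(\Sigma)=0$, we get $g\le0$ almost everywhere. ∎

## 5. Proof of Theorem C

The implication $1\Rightarrow2$ is Theorem B, and $3\Rightarrow4$ is immediate.

For $2\Rightarrow3$, apply Theorem A with $F=1_{\{d(\cdot,K)<1\}}$ to get $u\in D(L_p)$ equal to $1$ near $K$. Choose $u_n\in D_p(U)$ with $\|u-u_n\|_{2,p}\to0$. Each $u-u_n$ equals $1$ near $K$, so $\mathrm{cap}_{2,p}(K)=0$.

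For $4\Rightarrow1$, by countable subadditivity it suffices to prove
$$\mathcal C_p(K)\le C\,\mathrm{Cap}_{2,p}(K),\qquad C=C(p,A,\theta,r_0), \tag{7}$$
for compact $K\subset\Sigma$. We use a level iteration in the spirit of Kilpeläinen and Malý [KM].

Let $0\le f\in L^p$, and suppose $u=Gf\ge1$ a.e. near $K$. Fix $\sigma=(1+p)/2$, and write $\langle h\rangle_B=(\operatorname{av}_B|h|^\sigma)^{1/\sigma}$.

**Step 1: one scale.** Let $x\in K$, $r\le r_0$, $B=B(x,r)$ and $B'=B(x,r/2)$. For $l\ge0$ put
$$v=(u-l)^+,\qquad b=\langle v\rangle_B+r^2\langle f\rangle_B .$$
We claim that
$$\big(\operatorname{av}_{B'}v^{\sigma\theta}\big)^{1/(\sigma\theta)}\le C_1b. \tag{8}$$
To prove this we may assume, by monotone convergence, that $f\in L^1\cap L^\infty$. Then $u\in\mathcal F\cap L^\infty$.

Let $v_\varepsilon=v+\varepsilon$. Let $\eta$ be a $(4/r)$-Lipschitz cut-off that equals $1$ on $B'$ and has compact support in $B$. Test $(1-L)u=f$ with the nonnegative function $\eta^2(v_\varepsilon^{\sigma-1}-\varepsilon^{\sigma-1})$, which vanishes where $u\le l$. Dropping the nonnegative zero-order term and using Young's inequality gives
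$$\int\eta^2v_\varepsilon^{\sigma-2}\Gamma(v)\,d\mu\le C\int_B\big(r^{-2}v_\varepsilon^\sigma+fv_\varepsilon^{\sigma-1}\big)d\mu\le Cr^{-2}\int_B\big(v_\varepsilon^\sigma+(r^2f)^\sigma\big)d\mu .$$
Apply (Sob) to $\eta v_\varepsilon^{\sigma/2}$, use $\mu(B)\le A\mu(B')$, and let $\varepsilon\to0$. This proves (8).

Fix $T\ge1$ with $T^{1-\theta}C_1^\theta\le\frac12$. If $b>0$, then $(v-Tb)^+\le(Tb)^{1-\theta}v^\theta$, so (8) yields
$$\langle(v-Tb)^+\rangle_{B'}\le b/2. \tag{9}$$
This also holds if $b=0$.

**Step 2: iteration.** Fix $x\in K$. Put $r_k=2^{-k}r_0$, $B_k=B(x,r_k)$ and $l_0=0$. Define recursively
$$a_k=\langle(u-l_k)^+\rangle_{B_k},\qquad b_k=a_k+r_k^2\langle f\rangle_{B_k},\qquad l_{k+1}=l_k+Tb_k .$$
By (9), $a_{k+1}\le b_k/2$. Summing gives
$$\sum_kb_k\le2a_0+2\sum_kr_k^2\langle f\rangle_{B_k}.$$
For large $k$ we have $u\ge1$ a.e. on $B_k$, and hence $1\le l_k+a_k\le l_{k+1}$. Therefore, at every $x\in K$,
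$$1\le C\sum_kr_k^2\langle f+u\rangle_{B_k}. \tag{10}$$

**Step 3: the maximal function.** With $\sup\emptyset=0$, set
$$F(y)=\sup\{\langle f+u\rangle_{B(x,r)}:\ x\in K,\ r\le r_0,\ y\in B(x,r)\}.$$
This function is lower semicontinuous. The $5r$-covering lemma, the doubling bound in (Sob) and Marcinkiewicz interpolation give the maximal inequality in $L^{p/\sigma}$. Thus $\|F\|_p\le C\|f+u\|_p\le2C\|f\|_p$.

For $x\in K$ and $r\le r_k$ we have $\inf_{B(x,r)}F\ge\langle f+u\rangle_{B_k}$. So
$$JF(x)\ge\tfrac34\sum_kr_k^2\langle f+u\rangle_{B_k}.$$
By (10), a fixed multiple of $F$ is admissible for $K$. This proves (7). ∎

## 6. Proof of Theorem D

Integration by parts shows that $L=\Delta+\beta\cdot\nabla$ is symmetric on $C_c^\infty(M)\subset L^2(\mu)$. The closure of $\int|\nabla u|^2d\mu$ is a regular strongly local form on $X=\operatorname{supp}\mu$. It satisfies (1), by Lipschitz extension and mollification. Its generator $L_p$ extends $L$.

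By Theorem B(a), it suffices to approximate each $u\in D_p(U)$ in graph norm by functions in $C_c^\infty(M\setminus\Sigma)$. This is a local problem. **In Steps 1–3 we assume that the manifold is closed.**

**Step 1: an unweighted inequality.** Suppose $w\in W^{1,2p}(\mathrm{vol})$ and $|w|\le1$. Suppose also that $(a-\Delta)w=h+\operatorname{div}Y$, where $a\ge1$ is fixed with $\mathrm{Ric}\ge-a$. Then
$$\int|\nabla w|^{2p}\,d\mathrm{vol}\le C\int\big(|h|^p+|Y|^{2p}\big)\,d\mathrm{vol}. \tag{11}$$

We use Hedberg's splitting argument [AH, §3.1]. Let $Q_t=e^{t(\Delta-a)}$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator. The Gaussian bounds for the heat kernel and its gradient on a closed manifold, together with the Bakry–Émery estimate, give
$$|\nabla Q_tf|\le Ct^{-1/2}\mathcal Mf,\qquad|\nabla Q_tf|\le C\mathcal M|\nabla f|\qquad(t>0).$$
Write $w=w_1+w_2$, where $w_1=(a-\Delta)^{-1}h$ and $w_2=(a-\Delta)^{-1}\operatorname{div}Y$. Calderón–Zygmund theory gives $\|\nabla w_2\|_{L^{2p}(\mathrm{vol})}\le C\|Y\|_{L^{2p}(\mathrm{vol})}$. From
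$$w_1=Q_tw-Q_tw_2+\int_0^tQ_sh\,ds$$
we obtain, almost everywhere and for all rational $t>0$,
$$|\nabla w_1|\le C\big(t^{-1/2}+\mathcal M|\nabla w_2|+t^{1/2}\mathcal Mh\big).$$
Optimizing in $t$ gives $|\nabla w_1|\le C(\mathcal Mh)^{1/2}+C\mathcal M|\nabla w_2|$. The maximal theorem proves (11).

**Step 2: a weighted inequality.** For smooth $v$ with $|v|\le1$, and any vector field $b\in L^{2p}(\mu)$,
$$\int|\nabla v|^{2p}d\mu\le C\int\big(1+|\Delta v+b\cdot\nabla v|^p+|b|^{2p}+|\beta|^{2p}\big)d\mu. \tag{12}$$

To see this, choose $\eta\in C_c^\infty((\frac12,4))$ with $0\le\eta\le1$ and $\eta=1$ on $[1,2]$. For $k\in\mathbb Z$ put
$$\eta_k=\eta(2^{-k}\rho),\qquad E_k=\{2^{k-1}<\rho<2^{k+2}\}.$$
Then $|\nabla\eta_k|\le C|\beta|1_{E_k}\in L^{2p}(\mathrm{vol})$. Apply (11) to $w=\eta_kv$, with
$$h=a\eta_kv-\eta_k\Delta v-\nabla\eta_k\cdot\nabla v,\qquad Y=-v\nabla\eta_k .$$
This gives
$$\int_{\{2^k\le\rho<2^{k+1}\}}|\nabla v|^{2p}\,d\mathrm{vol}\le C\int_{E_k}\big(1+|\Delta v|^p+|\beta|^p|\nabla v|^p+|\beta|^{2p}\big)\,d\mathrm{vol}.$$
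Multiply by $2^k$ and sum over $k$. The sets $E_k$ have bounded overlap, so we get the same inequality over the whole manifold with $d\mu$ in place of $d\mathrm{vol}$.

Now use $|\Delta v|\le|\Delta v+b\cdot\nabla v|+|b||\nabla v|$. By Young's inequality, the terms containing $|\nabla v|^p$ can be absorbed into the left side, which is finite. This proves (12).

**Step 3: bounded smooth approximation.** We claim that every $u\in D(L_p)$ with $|u|\le1$ is a graph-norm limit of smooth functions bounded by $1$.

We have $\lambda(\lambda-L_p)^{-1}u\to u$ in graph norm as $\lambda\to\infty$. Also, $u$ is an $L^p(\mu)$-limit of smooth functions bounded by $1$. So it suffices to approximate $\lambda(\lambda-L_p)^{-1}f$ for fixed $\lambda>0$ and smooth $f$ with $|f|\le1$.

Following [LS], take smooth vector fields $b_n\to\beta$ in $L^{2p}(\mu)$ and solve
$$(\lambda-\Delta-b_n\cdot\nabla)v_n=\lambda f .$$
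The solutions are smooth, and $|v_n|\le1$ by the maximum principle. By (12), $\nabla v_n$ is bounded in $L^{2p}(\mu)$. Hence
$$(\lambda-L)v_n-\lambda f=(b_n-\beta)\cdot\nabla v_n\to0\quad\text{in }L^p(\mu),$$
which proves the claim.

**Step 4: general $M$.** Let $u\in D_p(U)$ with $|u|\le1$, and let $P_t$ be the semigroup. Since $u\in L^2\cap L^q$, the quantity $t^{-1}\int(u-P_tu)u\,d\mu$ stays bounded as $t\to0$. Hence $u\in\mathcal F$, and
$$\mathcal E_1(u,\varphi)=\int\varphi\,(1-L_p)u\,d\mu\qquad(\varphi\in\mathcal F\cap L^q).$$

Choose $\chi,\chi_1\in C_c^\infty(M\setminus\Sigma)$ with values in $[0,1]$, such that $\chi=1$ near $\operatorname{supp}u$ and $\chi_1=1$ near $\operatorname{supp}\chi$. By doubling a smooth domain, embed a neighbourhood of $\operatorname{supp}\chi_1$ isometrically in a closed connected manifold $N$.

Give $N$ the density $\tilde\rho=\chi_1^{2p}\rho$, extended by zero. Its logarithmic derivative $\beta+2p\nabla\chi_1/\chi_1$ lies in $L^{2p}(\tilde\mu)$. We mark objects on $N$ with a tilde.

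Multiplication by $\chi$ maps each of $\mathcal F$ and $\tilde{\mathcal F}$ into the other, as one sees on smooth approximating sequences. Thus $u\in\tilde{\mathcal F}$. For bounded $\varphi\in\tilde{\mathcal F}$, locality gives
$$\tilde{\mathcal E}_1(u,\varphi)=\mathcal E_1(u,\chi\varphi)=\int\varphi f\,d\tilde\mu,\qquad f=\chi(1-L_p)u .$$
Taking $\varphi=\tilde G\psi$ with $\psi$ bounded shows that $u=\tilde Gf\in D(\tilde L_p)$.

Step 3 provides $v_n\in C^\infty(N)$ with $|v_n|\le1$ and $v_n\to u$ in $D(\tilde L_p)$. By (12) with $b=\tilde\beta$, the gradients $\nabla v_n$ are bounded in $L^{2p}(\tilde\mu)$. Therefore $\chi v_n\to u$ in $L^p(\mu)$, and
$$L(\chi v_n)=\chi\tilde Lv_n+2\nabla\chi\cdot\nabla v_n+v_nL\chi$$
is bounded in $L^p(\mu)$. It follows that $\chi v_n\to u$ weakly in $D(L_p)$. By Mazur's lemma, $u$ lies in the graph closure of $C_c^\infty(M\setminus\Sigma)$. ∎

**Optimality of the exponent** (compare [Eb]). On $\mathbb R$ take $\rho=|x|^a$ with $\max(1,p-1)<a<2p-1$. Then $\beta\in L^s_{\rm loc}(\mu)$ for all $s<a+1$, and $a+1$ can be arbitrarily close to $2p$.

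For a test function $v$, integrating $(\rho v')'=\rho Lv$ gives
$$|v'(x)|\le C|x|^{1-(a+1)/p}\|Lv\|_p .$$
The right side is integrable at $0$, so graph limits of test functions are continuous. However, $0$ is polar because $a>1$. Thus $\chi1_{(0,\infty)}\in D(L_p)$ for any test function $\chi$ equal to $1$ near $0$, and uniqueness fails.

## 7. Geometric consequences

### Smooth test functions

**Corollary 4.** Suppose $U$ is a smooth manifold on which $\mu$ is smooth and positive, and on which $\mathcal E$ is the energy of a Riemannian or bracket-generating sub-Riemannian metric. If $\mathcal C_p(\Sigma)=0$, then $C_c^\infty(U)$ is a core for $L_p$. Under (Sob) the converse holds.

*Proof.* Let $g\in L^q$ annihilate $(1-L)C_c^\infty(U)$. By hypoellipticity, $g$ is a smooth solution of $(1-L)g=0$ on $U$. Theorem B(b), applied to $\pm g$, gives $g=0$. The converse follows from Theorem C, since $C_c^\infty(U)\subset D_p(U)$. ∎

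**Incomplete manifolds.** Let $U$ be a weighted Riemannian manifold whose metric completion $X$ is proper and whose bounded sets have finite measure. Let $\mathcal F$ be the closure of $\mathrm{Lip}_c(X)$ in $W^{1,2}(U)$. Corollary 4 and Proposition 1(a) give:

> If the Cauchy boundary $X\setminus U$ has $\sigma$-finite Hausdorff measure of codimension $2p$, then the Laplacian on $C_c^\infty(U)$ is $L^p$-unique.

No other assumption on the geometry near the boundary is needed.

**Invariance.** Both (Sob) and the null sets of $\mathcal C_p$ are preserved when $\Gamma$ and $\mu$ are replaced by comparable ones. Condition (1) is restored by rescaling $d$. So under (Sob), removability is preserved too.

For example, let $\Sigma\subset\mathbb R^n$ be closed and Lebesgue null. Let $a(x)$ be a bounded, symmetric, uniformly elliptic matrix that is smooth off $\Sigma$, with arbitrary oscillation at $\Sigma$. Then $\operatorname{div}(a\nabla)$ on $C_c^\infty(\mathbb R^n\setminus\Sigma)$ is $L^p$-unique if and only if $\Sigma$ has zero Bessel $(2,p)$-capacity.

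### Sub-Riemannian manifolds

On a complete sub-Riemannian manifold with a smooth positive measure, local doubling and the local Poincaré inequality hold. They imply (Sob) [HK, §§5, 11]. So Corollary 4 characterizes all removable closed sets.

The ball–box theorem [NSW] gives $\mu(B(x,r))\asymp r^{Q(x)}$ as $r\to0$, where $Q(x)$ is the homogeneous dimension at $x$. Proposition 1, with $\nu=\delta_x$ in part (b), yields:

**Corollary 5.** The sub-Laplacian on $C_c^\infty(M\setminus\{x\})$ is $L^p$-unique if and only if $Q(x)\ge2p$.

Adami, Boscain, Franceschi and Prandi [ABFP, §1.3] proved essential self-adjointness at contact points in dimension three. They conjectured it at all points of genuinely sub-Riemannian manifolds of dimension $n\ge3$. This conjecture is true, since there $Q(x)\ge n+1$.

They also conjectured failure at non-Riemannian points in dimension two. That is true at points of step two, where $Q=3$, and false at points of higher step, where $Q\ge4$.

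### RCD spaces

Let $X$ be any $\mathrm{RCD}^*(K,N)$ space with $N<\infty$, possibly collapsed. Consider
$$\mathcal A=\{u\in C_b\cap D(L_1)\cap D(L_2):\ \Gamma(u),\,Lu\in L^\infty\}.$$
This is an algebra and a core in each $L^p$ [HMS, §12]. Let $\mathcal A_c(U)$ consist of its elements with compact support in $U$.

**Corollary 6.** For every closed $\Sigma$ and every $1<p<\infty$, the space $\mathcal A_c(U)$ is a core for $L_p$ if and only if $\mathcal C_p(\Sigma)=0$.

*Proof.* Local doubling and the local Poincaré inequality hold on $X$ [Ra] and give (Sob) [HK]. Necessity follows from Theorem C, since $\mathcal A_c(U)\subset D_p(U)$.

For sufficiency, let $u\in D_p(U)$, and take $u_n\in\mathcal A$ converging to $u$ in graph norm. By [AMS] there is $\chi\in\mathcal A_c(U)$ equal to $1$ near $\operatorname{supp}u$.

The Gaussian gradient bound of [JLZ] gives $\|\Gamma(P_tf)^{1/2}\|_p\le Ct^{-1/2}\|f\|_p$ for $t\le1$. Hence $\|\Gamma(v)^{1/2}\|_p\le C\|v\|_{2,p}$ for $v\in\mathcal A$. The product rule now shows that $\chi u_n\to u$ in graph norm. Apply Theorem B(a). ∎

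### Projective varieties

**Corollary 7.** Let $X\subset\mathbb{CP}^N$ be an irreducible variety of dimension $n$, with nonempty singular locus $\Sigma$ of dimension $k$. The Fubini–Study Laplacian on $C_c^\infty(X\setminus\Sigma)$ is $L^p$-unique if and only if $n-k\ge p$.

*Proof.* Use the ambient distance and the induced volume. The standard volume bounds for projective varieties give $\mu(B(x,r))\asymp r^{2n}$ for $r\le1$. They also give $0<\mathcal H^{2k}(\Sigma)<\infty$ and $\mathcal H^{2k}(\Sigma\cap B(x,r))\le Cr^{2k}$. By Proposition 1, $\mathcal C_p(\Sigma)=0$ exactly when $n-k\ge p$.

Test functions on the regular part are dense in $W^{1,2}$ and satisfy the Michael–Simon inequality [LT]:
$$\|f\|_{2n/(2n-1)}\le C\int(|\nabla f|+|f|)\,d\mu .$$
Taking $f=\varphi^2$ gives (Sob). Apply Corollary 4. ∎

## 8. The resolvent capacity does not suffice in general

**Proposition 8.** There is a smooth Riemannian surface $U$, with proper completion $U\cup\{0\}$, such that $\mathrm{Cap}_{2,2}(\{0\})=0$ but the Laplacian on $C_c^\infty(U)$ is not essentially self-adjoint.

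*Proof.* Let $b\ge0$ be smooth, supported in the unit disc, with integral $1$. On $U=\mathbb C\setminus\{0\}$ take the metric $\rho\,|dz|^2$, where
$$\rho(z)=|z|^2+\sum_{k\ge2}k^{-3}\,16^k\,b\big(4^k(z-i2^{-k})\big).$$
The $k$-th bump adds $O(k^{-3/2})$ to the length of any line segment. So the completion is $\mathbb C$, and it is proper. We have $d\mu=\rho\,dx\,dy$ and $L=\rho^{-1}\Delta$, and $\mathcal E$ is the Euclidean Dirichlet integral. Logarithmic cut-offs show that $C_c^\infty(\mathbb C)\subset\mathcal F$.

Fix $\chi\in C_c^\infty(\{|z|<3\})$ with $\chi=1$ on $\{|z|\le2\}$. The function $\operatorname{Re}(1/z)$ is uniformly bounded on the bumps. Thus $g=\chi\operatorname{Re}(1/z)$ lies in $L^2(\mu)$, and $Lg\in C_c^\infty(U)$. But $g$ has infinite energy. It therefore belongs to the domain of the adjoint and not to that of the Friedrichs extension. Essential self-adjointness fails.

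Next, the $k$-th bump has mass $k^{-3}$ and logarithmic potential $O(k^{-2})$. Hence
$$\sup_{|z|<3}\int_{|y|<3}\big|\log|z-y|\big|\,d\mu(y)<\infty,\qquad \int_{|y|<1}\log^2|y|\,d\mu(y)=\infty .$$
For $f\in C_c^\infty(\{0<|z|<1\})$ put
$$u(z)=-\frac{\chi(z)}{2\pi}\int\log|z-y|\,f(y)\,d\mu(y).$$
This function is smooth on $\mathbb C$. We have $Lu=-f$ on $\{|z|<2\}$, and $|Lu|\le C\|f\|_2$ elsewhere. By the first bound above and Schur's test, $u\in D(L_2)$ and $\|u\|_{2,2}\le C\|f\|_2$. By the divergence of the second integral, $u(0)/\|f\|_2$ is unbounded. Normalizing $u(0)=2$ and using $|(1-L)u|$ as a competitor gives $\mathrm{Cap}_{2,2}(\{0\})=0$. ∎

By interior elliptic regularity, $D_2(U)$ and $C_c^\infty(U)$ have the same graph closure here. So $4\Rightarrow2$ in Theorem C fails for this surface.
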